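\documentclass[12pt]{amsart}

\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathbf{PGL}}
\renewcommand{\hom}{\operatorname{Hom}}
\DeclareMathOperator{\End}{End}
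\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{Coble duality and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of semistable rank 3 bundles with trivial determinant on a genus 2 curve is a double cover of $\bP^8$, and its branch sextic is projectively dual to the Coble cubic. We give a short proof of this over any field of characteristic different from 2. The cubic is obtained from a product of four theta functions. Its singular locus and its dual are then each found by one application of B\'ezout's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $C$ of genus $2$ over a field $\bk$ whose characteristic is not $2$. The variety $\rJ^1(C)$ of degree $1$ line bundles contains a copy $\Theta$ of $C$, and over $\bC$ two hypersurfaces are classically attached to the linear system $|3\Theta| \cong \bP^8$. One is the \df{Coble cubic} in $|3\Theta|^*$, which is singular exactly along $\rJ^1(C)$ \cite{coble, barth, beauville}. The other is the sextic in $|3\Theta|$ along which the double cover $\theta \colon \SU_3(C) \to |3\Theta|$ is branched \cite{laszlo}; here $\SU_3(C)$ parametrizes semistable bundles of rank $3$ and trivial determinant. Their projective duality, predicted by Dolgachev, was established by Ortega \cite{ortega} with some computer calculation. A second proof, by Nguyen \cite{minh1, minh2}, draws on the local structure of $\SU_3(C)$, the degree of its singular locus, the degree of the dual of the cubic, and the Heisenberg group.

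Rains and Sam extended the theorem to all characteristics other than $2$ \cite[Theorem 5.4]{RS1}. They build an element of $\bigwedge^3 \bk^9$ from the cotangent bundle of $\SU_3(C)$, recognize the branch locus by means of the degree $16$ invariant of $\bigwedge^3 \bk^8$, and prove that their trivector is stable. The cubic is then supplied by the theory of stable trivectors in \cite{RS2}. Several steps lift to characteristic $0$. Recently, Fisher and Radi\v{c}evi\'c \cite{FR} have used normal forms to give an elementary account of trivectors and their cubics in every characteristic.

The purpose of this article is to prove the theorem of Rains and Sam directly (Theorem~\ref{thm:main}). In \S\ref{sec:cubic} we write down the cubic $Y$. In \S\ref{sec:hessian} we show that the linear spans of the translates of $\Theta$ sweep out a divisor $W \subset Y$ of degree $27$. It lies on the Hessian, which has degree $9$, so it is the whole intersection of $Y$ with the Hessian, and this locates the singular points of $Y$. In \S\ref{sec:bundles} we show that the branch locus of $\theta$ is a sextic, singular at every divisor which contains a translate of $\Theta$. Its pullback by the gradient of the cubic is therefore a form of degree $12$ vanishing doubly along $W$. Since $3 \cdot 12 < 2 \cdot 27$, that form vanishes on $Y$, and the duality follows (\S\ref{sec:duality}). There are no trivectors and no lifting to characteristic $0$. The existence of the cubic and the degree of $\theta$ are proven along the way.

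Several ingredients are borrowed. Over $\bC$, Nguyen \cite{minh1, minh2} showed that the spans of the translates of $\Theta$ lie on the cubic, and that the gradient maps each of them, by the quadrics through the curve, into the singular locus of the sextic. The slicing of $\SU_3(C)$ by configurations of six points in $\bP^2$, used in \S\ref{sec:bundles}, is due over $\bC$ to Bolognesi and Brivio \cite{BB}, and the description of these configurations as a double cover of $\bP^4$ is Coble's (see \cite{DO}). The product \eqref{eqn:S} is modeled on the Frobenius--Stickelberger formula for elliptic curves and on its deformation in the theory of Sklyanin algebras. For the role of sums of three translates of $\Theta$ in the geometry of the cubic, see also \cite{BMT, ABGR}. What seems to be new is the construction of $Y$ from \eqref{eqn:S} and the two uses of the degree of $W$.

\section{Theta functions and the Coble cubic} \label{sec:cubic}

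Until Theorem~\ref{thm:main}, the field $\bk$ is algebraically closed. We write $\bP(U)$ for the space of lines in $U$, and use one letter for a point of $\bP(U)$ and a vector representing it. For the basic theory of abelian varieties in arbitrary characteristic, see \cite[\S\S 6, 16, 17]{mumford-av}.

Use a Weierstrass point to identify $\rJ^1(C)$ with the Jacobian $J = \rJ(C)$. Then $\Theta = -\Theta$, $\Theta^2 = 2$, and the sum and difference maps $\Theta \times \Theta \to J$ are surjective. Put $L = \cO_J(\Theta)$, let $\vartheta$ be a section with divisor $\Theta$, and let $\Theta_a$ be the translate of $\Theta$ by $a \in J$. We have $\rh^0(\cO_J(\Theta_a)) = 1$, and $\Theta_a + \Theta_b + \Theta_c \in |3\Theta|$ if and only if $a+b+c=0$.

The space $V = \rH^0(J; L^3)$ has dimension $9$ and embeds $J$ in $\bP(V^*)$. Define
\[
N_a = \rH^0(J; L^3(-\Theta_a)) \subset V, \qquad U_a = N_a^\perp \subset V^*.
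\]
The bundle $L^3(-\Theta_a)$ is a translate of $L^2$, so it has $\rh^0 = 4$ and $\rh^1 = 0$. Hence $\Theta_a$ spans $\bP(U_a) \cong \bP^4$, where it is embedded by a complete linear system of degree $6$.

We need three classical facts.

\begin{enumerate}[\rm (A)]
\item Let $\ell_i \colon J^n \to J$ be homomorphisms given by linear forms with integer coefficients. Then $\bigotimes_i \ell_i^* L^{m_i}$ depends, up to isomorphism, only on the quadratic form $\sum_i m_i \ell_i^2$. This is the theorem of the cube for the symmetric bundle $L$.

\item The divisors $\Theta_c + \Theta_{-c}$ span $|2\Theta|$. Indeed, their span is invariant under $J[2]$, and the theta group of $L^2$ acts irreducibly on $\rH^0(J; L^2)$ \cite[\S 1, Theorem 2]{mumford-eq}. After a translation, this says that for fixed $a$ the divisors $\Theta_a + \Theta_c + \Theta_{-a-c}$ span $\bP(N_a)$.

\item A smooth curve of genus $g$, embedded by a complete linear system of degree at least $2g+2$, is projectively normal and its ideal is generated by quadrics \cite{mumford-quad, saint-donat}. So $\Theta_a \subset \bP(U_a)$ lies on exactly $15 - 11 = 4$ independent quadrics, and they define it as a scheme.
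\end{enumerate}

\begin{proposition} \label{prop:T}
There is a symmetric trilinear form $T$ on $V^*$ such that:
\begin{enumerate}[\rm (a)]
\item $T(p,p,-) = 0$ for all $p \in J$.
\item For every $a \in J$, the span of the vectors $T(x,y,-) \in V$ with $x, y \in U_a$ is $N_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following section on $J^4$:
\begin{equation} \label{eqn:S}
S(p,q,r,t) = \vartheta(p-q+t)\, \vartheta(q-r+t)\, \vartheta(r-p+t)\, \vartheta(p+q+r).
\end{equation}
The squares of the four arguments add up to $3(p^2+q^2+r^2+t^2)$. By (A) and the K\"unneth formula, $S$ is an element of $V^{\otimes 4}$, that is, a quadrilinear form on $V^*$. A cyclic permutation of $p,q,r$ preserves the divisor of $S$, so it multiplies $S$ by a scalar. The scalar is $1$, because $S(p,p,p,t) = \vartheta(t)^3 \vartheta(3p)$ is not identically zero.

Fix $t \in \Theta$ with $2t \neq 0$, and set
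\[
T(x,y,z) = S(x,y,z,t) + S(y,x,z,t).
\]
This form is symmetric by the cyclic invariance of $S$. It satisfies (a) because $\vartheta(t) = 0$.

For (b), fix $a$ and take general points $p, q \in \Theta_a$. Then $p-q$ is general in $J$, so $\vartheta(\pm(p-q)+t) \neq 0$. Thus the two summands of $T(p,q,-)$ are nonzero, and their divisors are
\[
\Theta_{q+t} + \Theta_{p-t} + \Theta_{-p-q} \qquad \text{and} \qquad \Theta_{p+t} + \Theta_{q-t} + \Theta_{-p-q}.
\]
These differ since $p \ne q$ and $2t \neq 0$, so $T(p,q,-) \neq 0$. Let $D$ be its divisor. Both displayed divisors contain the curve $\Theta_{-p-q}$, and both contain the points $a \pm t$ because $a-p, a-q \in \Theta$. So the same is true of $D$. Differentiating the identity $T(r,r,q) = 0$ with respect to $r \in J$ at $r = p$ shows that $D$ is singular at $p$. Likewise it is singular at $q$.

If $D$ did not contain $\Theta_a$, it would cut out a divisor of degree $6$ on $\Theta_a$, which would have to be $2[p] + 2[q] + [a+t] + [a-t]$. The class of this divisor varies with $p$ and $q$, so in general it is not the hyperplane class. Hence $D$ contains $\Theta_a$, and therefore
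\[
D = \Theta_a + \Theta_{-p-q} + \Theta_{p+q-a}.
\]
As $p$ and $q$ vary, the tensors $p \otimes q$ span $U_a \otimes U_a$, and $p+q$ runs over a dense subset of $J$. Now apply (B).
\end{proof}

\begin{corollary} \label{cor:quadrics}
For every $a$, the form $T$ vanishes on $U_a \times U_a \times U_a$, and $v \mapsto Q_v = T(v,-,-)|_{U_a}$ identifies $V^*/U_a$ with the space of quadrics containing $\Theta_a \subset \bP(U_a)$.
\end{corollary}

\begin{proof}
Each $Q_v$ vanishes on $\Theta_a$ by (a), and $Q_v = 0$ if and only if $v \in U_a$ by (b). Both spaces have dimension $4$ by (C).
\end{proof}

Choose a basis $e_1, \dots, e_9$ of $V^*$ consisting of points of $J$, with coordinates $x_1, \dots, x_9$, and put
\[
F = \sum_{i<j<k} T(e_i,e_j,e_k)\, x_i x_j x_k, \qquad Y = \{F = 0\} \subset \bP(V^*).
\]
Since $T(e_i,e_i,-) = 0$, the gradient of $F$ is the map
\[
\delta \colon V^* \to V, \qquad \delta(x) = dF_x = \tfrac12 T(x,x,-).
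\]
In particular $F \ne 0$, and $\delta$ vanishes on $J$. By Corollary~\ref{cor:quadrics} and (C),
\begin{equation} \label{eqn:delta}
\delta(U_a) \subset N_a, \qquad \text{and} \qquad \bP(U_a) \cap \{\delta = 0\} = \Theta_a \ \text{ as schemes.}
\end{equation}

\begin{lemma} \label{lem:F}
The cubic $F$ is irreducible, and it vanishes on $J$ and on every $U_a$.
\end{lemma}

\begin{proof}
Outside of characteristic $3$, Euler's formula gives $F|_J = 0$. In characteristic $3$, the rational function $F/x_1^3$ on $J$ has zero differential, so it is a cube. Thus $F|_J = \ell^3$ for a rational section $\ell$ of $L^3$, which is regular because its cube is. The linear form $\ell \in V$ vanishes at $e_1, \dots, e_9$ since $F$ does, so again $F|_J = 0$.

The identity
\[
F(x+y) = F(x) + \tfrac12 T(x,x,y) + \tfrac12 T(x,y,y) + F(y)
\]
shows that $F$ is additive on $U_a$. This space is spanned by points of $J$, so $F|_{U_a} = 0$.

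Finally, suppose that $F = \ell Q$ with $\ell$ linear. Since $F$ and $dF$ vanish on $J$ and $\ell$ does not, the quadric $Q$ is singular along $J$. But the singular locus of a quadric is a proper linear subspace, and $J$ spans $\bP(V^*)$.
\end{proof}

\section{Hessians} \label{sec:hessian}

The differential of $\delta$ at $x$ is the symmetric map $T_x = T(x,-,-) \colon V^* \to V$. Its determinant $\Delta(x)$, a form of degree $9$, is the \df{Hessian} of $F$. For $x \in U_a$, the map $T_x$ restricts to
\[
\mu_x \colon U_a \to N_a,
\]
which is the Jacobian matrix of the four quadrics through $\Theta_a$. It has a kernel because $\dim U_a > \dim N_a$, so $\Delta(x) = 0$. Hence both $F$ and $\Delta$ vanish on
\[
W = \bigcup_{a \in J} \bP(U_a).
\]
This section is devoted to the next two propositions.

\begin{proposition} \label{prop:W}
$W$ is an irreducible projective variety of dimension $6$ and degree $27$.
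\end{proposition}

\begin{proposition} \label{prop:sing}
We have $Y \cap \{\Delta = 0\} = W$, and the singular scheme of $Y$ is $J$.
\end{proposition}

Both proofs use the following observation.

\begin{lemma} \label{lem:surj}
For every $a \in J$ and general $x \in U_a$, the map $\mu_x$ is surjective.
\end{lemma}

\begin{proof}
If $\mu_x$ is not surjective, then $T(v,x,U_a) = 0$ for some $v \notin U_a$, so $x$ is a singular point of the nonzero quadric $Q_v$. It suffices to show that such points do not fill $\bP(U_a)$.

Every quadric through $\Theta_a$ has rank at least $3$, since $\Theta_a$ is irreducible and lies in no hyperplane of $\bP(U_a)$. One of them has rank $4$. To see this, write $\cO_{\Theta_a}(1) = A_1 \otimes A_2$ with $A_1$ general of degree $3$, and let $s_i, s_i'$ be a basis of $\rH^0(A_i)$. By the base point free pencil trick, the kernel of multiplication on $\rH^0(A_1) \otimes \rH^0(A_2)$ is $\rH^0(A_2 \otimes A_1^{-1}) = 0$. So the quadric $(s_1s_2)(s_1's_2') - (s_1s_2')(s_1's_2)$ has rank $4$.

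In the $\bP^3$ of quadrics through $\Theta_a$, the members of rank $3$ therefore form a set of dimension at most $2$, and each is singular along a line. The other members have at most one singular point. So the singular points sweep out a set of dimension at most $3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:W}}

The spaces $N_a$ and $U_a$ are the fibers of subbundles $\cN \subset V \otimes \cO_J$ and $\cU = \cN^\perp \subset V^* \otimes \cO_J$, where $\cN$ is the kernel of restriction to the family of curves $\Theta_a$. So $W$ is the image of the irreducible $6$-fold $\bP(\cU)$ under the projection $\pi \colon \bP(\cU) \to \bP(V^*)$.

We first show that $\pi$ is birational onto $W$. Fix $a$ and a general $x \in U_a$. By Lemma~\ref{lem:surj}, the map $\delta \colon U_a \to N_a$ is dominant, so the section $\delta(x)$ has divisor $\Theta_a + D$ with $D$ general in $|3\Theta - \Theta_a| \cong \bP^3$. The members of this system which contain a translate of $\Theta$ are the divisors $\Theta_c + \Theta_{-a-c}$. They form a surface, so $D$ is not one of them.

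Regard the fiber $\Phi = \pi^{-1}(x)$ as a closed subscheme of $J$. Since $T$ vanishes on $\cU^{\otimes 3}$ and $x$ is a section of $\cU|_\Phi$, the vector $\delta(x)$ is a section of $\cN|_\Phi$. In other words, the family of curves $\Theta_b$ parametrized by $\Phi$ is contained in $\Theta_a + D$. So $\Phi$ is supported at $a$. A tangent vector to $\Phi$ gives a translation-invariant vector field on $J$ which is tangent to $\Theta_a$ away from $D$, and hence along all of $\Theta_a$. A genus $2$ curve has no nonzero vector fields, so $\Phi$ is a reduced point. Thus the proper map $\pi$ is a closed immersion over a neighborhood of $x$, and it is birational onto $W$.

It follows that $\deg W$ is the degree of the Segre class $s_2(\cU)$ \cite[\S\S 3.1, 3.2]{fulton}. This class equals $c_2(\cN^*)$, because $\cN^* = (V^* \otimes \cO_J)/\cU$. To compute it, note that $(z-2b)^2 + 2(z+b)^2 = 3z^2 + 6b^2$. So by (A), for each $s \in \rH^0(J; L^2)$, the section $\vartheta(z-2b)\, s(z+b)$ on $J \times J$ lies in $V \otimes \rH^0(J; L^6)$. This defines a bundle map
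\[
\rH^0(J; L^2) \otimes L^{-6} \to V \otimes \cO_J
\]
whose fiber at $b$ is an isomorphism onto $N_{2b}$. Hence $[2]^* \cN^* \cong (L^6)^{\oplus 4}$. Multiplication by $2$ has degree $16$, so
\[
\deg W = \frac{1}{16} \binom{4}{2} (6\Theta)^2 = \frac{6 \cdot 72}{16} = 27,
\]
as claimed. \qed

\subsection{Proof of Proposition~\ref{prop:sing}}

For $x \in U_a$, extend a basis of $U_a$ to one of $V^*$. The matrix of $T_x$ then has the block form $\left(\begin{smallmatrix} 0 & \mu_x^{\mathsf t} \\ \mu_x & * \end{smallmatrix}\right)$, so
\begin{equation} \label{eqn:rank}
\rank T_x \ge 2 \rank \mu_x.
\end{equation}

We claim that $F$ does not divide $\Delta$. Fix $a$ and take $x \in U_a$ general. In particular $x$ lies on no secant or tangent line of $\Theta_a$, as these lines cover at most a threefold. By Lemma~\ref{lem:surj} and \eqref{eqn:rank}, the kernel of $T_x$ is spanned by one vector $u \in U_a$. It is not proportional to $x$, since $T_x(x) = 2\delta(x) \neq 0$ by \eqref{eqn:delta}. The adjugate of $T_x$ is a nonzero multiple of $u \otimes u$, so the formula for the derivative of a determinant shows that $d\Delta_x$ is a nonzero multiple of $\delta(u)$. If $F$ divided $\Delta$, then $d\Delta_x$ would be a multiple of $dF_x$, so that $\delta(u) = \lambda \delta(x)$ for some $\lambda \in \bk$. Since $T(x,u,-) = 0$, this would give
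\[
\delta(\alpha x + \beta u) = (\alpha^2 + \lambda \beta^2)\, \delta(x).
\]
By \eqref{eqn:delta}, the line through $x$ and $u$ would then meet $\Theta_a$ in a scheme of length $2$. This contradicts the choice of $x$ and proves the claim.

Since $F$ is irreducible, B\'ezout's theorem now says that $Y \cap \{\Delta = 0\}$ has pure dimension $6$ and degree $3 \cdot 9 = 27$. It contains $W$, so it equals $W$ by Proposition~\ref{prop:W}.

Let $x$ be a singular point of $Y$. Then $T_x(x) = 0$, so $\Delta(x) = 0$. Hence $x \in \bP(U_a)$ for some $a$, and \eqref{eqn:delta} gives $x \in \Theta_a$. So the singular scheme $\{F = \delta = 0\}$, which contains $J$, is supported on $J$. Moreover $\rank \mu_x = 3$, since the four quadrics define the smooth curve $\Theta_a \subset \bP^4$ as a scheme. By \eqref{eqn:rank} we get $\rank T_x \ge 6$, so the tangent space of the singular scheme at $x$ has dimension at most $2$. Therefore this scheme is $J$. \qed

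\section{Rank $3$ bundles on a genus $2$ curve} \label{sec:bundles}

We use the following general facts about $M = \SU_3(C)$, which hold in any characteristic (see \cite[\S 2 and Corollary 3.4]{hoffmann} and \cite[Chapter 4]{HL}). It is a normal irreducible projective variety of dimension $8$ with $\Pic(M) \cong \bZ$. The stable locus $M^{\rm s}$ is smooth, and its tangent space at $E$ is the kernel of the surjective trace map $\rH^1(C; \End E) \to \rH^1(C; \cO_C)$. A universal bundle exists \'etale locally on $M^{\rm s}$, and the obstruction to gluing it is a Brauer class. The points of $M \setminus M^{\rm s}$ have the form $E' \oplus (\det E')^{-1}$ with $E'$ semistable of rank $2$ and degree $0$, so they form a set of dimension at most $5$.

For $E \in M$, the set $\Theta_E = \{\xi \in \rJ^1(C) \mid \rH^0(C; E \otimes \xi) \ne 0\}$ is the zero locus of the canonical section of the inverse determinant of cohomology. Locally this section is the determinant of any square matrix which computes the cohomology of the family $E \otimes \xi$, and its formation commutes with base change. The line bundle depends only on the rank and determinant of $E$, so it is $\cO(3\Theta)$. By a theorem of Raynaud \cite[Corollaire 1.7.4]{raynaud}, $\Theta_E \ne \rJ^1(C)$ for every $E \in M$. This defines the morphism
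\[
\theta \colon M \to |3\Theta| = \bP(V), \qquad E \mapsto \Theta_E.
\]
It is not constant on direct sums of line bundles, so $\theta^*\cO(1)$ is ample because $\Pic(M) \cong \bZ$. Hence $\theta$ is finite and surjective.

\begin{proposition} \label{prop:sextic}
The map $\theta$ has degree $2$. Its branch divisor $B$ is a reduced irreducible sextic, and $B$ is singular along $\bP(N_a)$ for every $a \in J$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:sextic}}

Fix $a \in J$, viewed as a line bundle of degree $0$. Identify $C$ with $\Theta_a \subset \rJ^1(C)$ by $z \mapsto a(z) = a \otimes \cO_C(z)$, and put $A = \omega_C \otimes a^{-1}$.

Let $\Lambda \subset \bP(V)$ be a general $\bP^4$ containing $\bP(N_a)$, and let $\Lambda^\circ = \Lambda \setminus \bP(N_a) \cong \bA^4$. Then $\Lambda^\circ$ is a general fiber of the restriction map
\[
\bP(V) \setminus \bP(N_a) \to |\cO_{\Theta_a}(3\Theta)| \cong \bP^4.
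\]
So it lies over a divisor $D = z_1 + \dots + z_6$ with distinct $z_i$, and it meets $\theta(M \setminus M^{\rm s})$ in dimension at most $1$. Let $Z$ be the scheme $\theta^{-1}(\Lambda^\circ) \cap M^{\rm s}$. It dominates $\Lambda$.

Six nonzero linear forms $v_1, \dots, v_6$ on $\bk^3$ determine an exact sequence
\begin{equation} \label{eqn:Ev}
0 \to E_v \to A^{\oplus 3} \to A|_D \to 0,
\end{equation}
in which the last map is $v_i$ at $z_i$. The bundle $E_v$ depends only on the point $v \in (\bP^2)^6$.

\begin{lemma} \label{lem:torsor}
The open set of $v \in (\bP^2)^6$ for which $E_v$ is stable is a $\PGL_3$-torsor over $Z$. In particular, $Z$ is smooth and irreducible.
\end{lemma}

\begin{proof}
For $E \in M^{\rm s}$ we have $\rH^1(E^* \otimes A) = \rH^0(E \otimes a)^* = 0$, so $\hom(E,A)$ has dimension $3$. Consider the evaluation map
\[
e \colon E \to \hom(E,A)^* \otimes A.
\]
Its transpose $\rH^0(E^* \otimes A) \otimes \cO_C \to E^* \otimes A$ computes the cohomology of the family $E^* \otimes A(-z)$, $z \in C$, which is Serre dual to the family $E \otimes a(z)$. So the zero scheme of $\det e$ is $\Theta_E \cap \Theta_a$. Thus $E \in Z$ if and only if this scheme is $D$. In particular $\cO_C(D) \cong A^3$, so each $E_v$ has trivial determinant.

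If $E \in Z$, then $\det e$ has simple zeros, so the cokernel of $e$ is a line bundle on $D$. A basis of $\hom(E,A)$ therefore identifies $e$ with the inclusion in \eqref{eqn:Ev} for a unique $v \in (\bP^2)^6$. Conversely, suppose that $E_v$ is stable. The three components of $E_v \to A^{\oplus 3}$ are linearly independent, so they form a basis of $\hom(E_v,A)$. In this basis the inclusion is $e$, and so $E_v \in Z$.

These constructions apply without change to families over any base: the spaces $\hom(E,A)$ form a vector bundle because $\rH^1$ vanishes, and the description of $\det e$ commutes with base change. So our open set parametrizes points $E$ of $Z$ together with a basis of $\hom(E,A)$ up to a scalar.
\end{proof}

\begin{lemma} \label{lem:quartic}
The extension $\bk(Z)/\bk(\Lambda)$ has degree $2$. It is generated by the square root of a polynomial $f$ on $\Lambda^\circ$ of degree at most $4$.
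\end{lemma}

\begin{proof}
For $\xi \in \rJ^1(C)$, we have $\rH^1(A \otimes \xi) = 0$, and $\rH^0(A \otimes \xi)$ has a basis $s, s'$. By \eqref{eqn:Ev}, the equation of $\Theta_{E_v}$ is the determinant of the map $\rH^0(A \otimes \xi)^{\oplus 3} \to \rH^0(A \otimes \xi|_D)$, whose source and target do not depend on $v$. The $i$th row of this $6 \times 6$ matrix is $(s(z_i) v_i,\ s'(z_i) v_i)$. Laplace expansion along the first three columns shows that the value of the equation at $\xi$ is a linear combination, with coefficients independent of $v$, of the products
\begin{equation} \label{eqn:brackets}
\det(v_i,v_j,v_k) \det(v_l,v_m,v_n), \qquad \{i,j,k,l,m,n\} = \{1,\dots,6\}.
\end{equation}
The points $\xi$ span $V^*$, so all homogeneous coordinates of $\theta(E_v)$ are such combinations.

For general $v$, use $\PGL_3$ to make $v_1,v_2,v_3$ the standard basis, and let $X$ be the matrix with rows $v_4,v_5,v_6$. By Lemma~\ref{lem:torsor}, $\bk(Z)$ is the field of functions of $X$ which are invariant under scaling rows and columns. It is generated by the ratios $X_{ij}X_{kl}/X_{il}X_{kj}$ with $i \ne k$ and $j \ne l$. Write
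\[
\det X = \alpha_1 + \alpha_2 + \alpha_3 - \beta_1 - \beta_2 - \beta_3,
\]
where the $\alpha_m$ and $\beta_n$ are the monomials given by the even and odd permutations. Each of the above ratios is some $(\alpha_m/\beta_n)^{\pm 1}$. So $Z$ is birational to the irreducible cubic fourfold
\[
\{\alpha_1\alpha_2\alpha_3 = \beta_1\beta_2\beta_3\} \subset \bP^5.
\]
Up to sign, each product \eqref{eqn:brackets} is either $\det X$ or an entry of $X$ times its cofactor. In both cases it is a linear combination of the differences $\alpha_m - \beta_n$. Hence $\theta|_Z$ is the projection of the fourfold from $o = [1: \dots :1]$, followed by a linear map $\bP^4 \dashrightarrow \Lambda$. This linear map is dominant, so it is an isomorphism.

The fourfold is smooth at $o$. In coordinates with $o = [0: \dots :0:1]$ and last coordinate $w$, its equation is therefore $f_1 w^2 + f_2 w + f_3 = 0$, where $f_i$ is a form of degree $i$ on $\Lambda$ and $f_1 \ne 0$. We take $f$ to be the dehomogenization of $f_2^2 - 4f_1f_3$.
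\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sextic}]
Over the complement of $\theta(M \setminus M^{\rm s})$, the map $\theta$ is a finite surjection of smooth varieties, so it is flat. This open set meets $\Lambda^\circ$, so $\deg \theta = 2$ by Lemma~\ref{lem:quartic}. Since $M$ is normal, the trace zero summand of $\theta_*\cO_M$ is reflexive of rank $1$, so it is $\cO(-n)$ for some $n$. Thus $M$ is the double cover $y^2 = G$ for a form $G$ of degree $2n$. We have $B = \{G = 0\}$ and $\omega_{M^{\rm s}} = \theta^*\cO(n-9)$.

We find $n$ by the usual computation of the canonical class (compare \cite{drezet}). Let $\Gamma$ be the normalization of a component of the preimage of a general line in $\bP(V)$. It maps to $M^{\rm s}$. The Brauer group of $\Gamma$ is trivial by Tsen's theorem, so this map comes from a bundle $\cE$ on $C \times \Gamma$. Its determinant is pulled back from $\Gamma$, so $c_1(\cE)^2 = 0$. For $\xi \in \rJ^1(C)$, the Grothendieck--Riemann--Roch theorem for $\pr \colon C \times \Gamma \to \Gamma$ gives
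\begin{align*}
\deg_\Gamma \theta^*\cO(-1) &= \deg \rR\pr_*(\cE \otimes \xi) = \ch_2(\cE),\\
\deg_\Gamma \omega_{M^{\rm s}} &= \deg \rR\pr_*(\End \cE) = 6 \ch_2(\cE) - c_1(\cE)^2 = 6\ch_2(\cE).
\end{align*}
The first number is nonzero, so $n - 9 = -6$ and $G$ is a sextic.

A singular point of $B$ lies under a singular point of $M$, so the singular locus of $B$ has dimension at most $5$. A reducible or nonreduced hypersurface in $\bP^8$ is singular in dimension at least $6$. So $B$ is reduced and irreducible.

Finally, let $\ell$ be an equation of $\bP(N_a)$ in $\Lambda$, and consider the polynomial $g = G|_\Lambda/\ell^6$ on $\Lambda^\circ$. By Lemma~\ref{lem:torsor}, the scheme $\theta^{-1}(\Lambda^\circ) = \{y^2 = g\}$ is smooth outside of a set of dimension at most $1$, so $g$ is nonzero and squarefree. By Lemma~\ref{lem:quartic}, $fg$ is a square. Hence $g$ divides $f$, and $\deg g \le 4$. This means that $\ell^2$ divides $G|_\Lambda$. So at each point of $\bP(N_a)$, the form $G$ vanishes together with its derivatives along $\Lambda$. As $\Lambda$ varies, these directions span $V$, and therefore $B$ is singular along $\bP(N_a)$.
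\end{proof}

\section{Projective duality} \label{sec:duality}

The \df{projective dual} of an integral hypersurface is the closure of the image of its Gauss map, which sends a smooth point to its tangent hyperplane. Biduality can fail in positive characteristic, so we treat both directions.

\begin{proposition} \label{prop:dual}
The Gauss maps of $Y \subset \bP(V^*)$ and $B \subset \bP(V)$ are mutually inverse birational maps between $Y$ and $B$.
\end{proposition}

\begin{proof}
The Gauss map of $Y$ is induced by $\delta$. Consider the form $G \circ \delta$ of degree $12$. We have $\delta(U_a) \subset N_a$, and both $G$ and $dG$ vanish on $N_a$ by Proposition~\ref{prop:sextic}. So $G \circ \delta$ and its differential vanish on $W$. If $F$ did not divide $G \circ \delta$, then $\{F = G \circ \delta = 0\}$ would be a scheme of pure dimension $6$ and degree $36$, singular at every point of $W$. It would contain $W$ as a component of multiplicity at least $2$, and so have degree at least $54$ by Proposition~\ref{prop:W}. Hence $F$ divides $G \circ \delta$, and $\delta$ maps the affine cone $\widehat{Y}$ into the affine cone $\widehat{B}$.

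Let $x \in \widehat{Y}$ be general. By Proposition~\ref{prop:sing}, the differential $T_x$ of $\delta$ is invertible. So $\delta(\widehat{Y})$ has dimension $8$ and is dense in the irreducible variety $\widehat{B}$. In particular, $\widehat{B}$ is smooth at $\delta(x)$. The tangent space of $\widehat{Y}$ at $x$ is $\{v \mid T(x,x,v) = 0\}$, and by the symmetry of $T$, the map $T_x$ carries it onto the hyperplane $x^\perp \subset V$. This hyperplane is therefore the tangent space of $\widehat{B}$ at $\delta(x)$. So the Gauss map of $B$ sends $\delta(x)$ back to $x$.
\end{proof}

\begin{theorem} \label{thm:main}
Let $\bk$ be any field of characteristic different from $2$, and $C$ a smooth projective geometrically connected curve of genus $2$ over $\bk$. Then $\theta \colon \SU_3(C) \to |3\Theta|$ is a double cover branched along a geometrically integral sextic $B$. The projective dual of $B$ is a cubic hypersurface $Y \subset |3\Theta|^*$, and the projective dual of $Y$ is $B$. The cubic is invariant under the group scheme $\rJ(C)[3]$, and its singular scheme is the $\rJ(C)$-torsor $\rJ^1(C)$.
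\end{theorem}

\begin{proof}
The embedding $\rJ^1(C) \subset |3\Theta|^*$ and the map $\theta$ are defined over $\bk$ without any choice of Weierstrass point. Their formation commutes with field extensions, as does that of branch divisors, projective duals and singular schemes. So everything except the invariance follows from Propositions~\ref{prop:sing}, \ref{prop:sextic} and~\ref{prop:dual}, applied over an algebraic closure.

The group scheme $\rJ(C)[3]$ acts on $\SU_3(C)$ by tensor product and on $|3\Theta|$ by pullback under translation. The map $\theta$ is equivariant, since $\Theta_{E \otimes \eta}$ is the pullback of $\Theta_E$ under translation by $\eta$. So $B$ is invariant and its Gauss map is equivariant. The cubic $Y$ is the scheme-theoretic image of this map. Such images commute with flat base change, in particular with base change to $\rJ(C)[3]$. Hence $Y$ is invariant, even in characteristic $3$, where this group scheme is not reduced.
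\end{proof}

\end{document}
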